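\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}

\title[The surface decomposition formula]{A short proof of the surface decomposition formula in sutured Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57M27; 57R58}
\keywords{Sutured manifold; Floer homology; Surface decomposition}

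\begin{abstract}
A theorem of Juh\'asz says that decomposing a balanced sutured manifold along a suitable surface picks out the part of its sutured Floer homology that lies in the outer $\Spinc$ structures. We give a short proof, with integer coefficients and under the original hypotheses.

We use a Heegaard surface that meets the decomposing surface in arcs. After one round of finger moves no holomorphic disk between outer generators can reach these arcs, and so the two chain complexes count the same maps. The argument needs no nice diagrams, contact structures, neck stretching, or bordered invariants.
\end{abstract}

\maketitle

\section{Introduction}

Juh\'asz introduced sutured Floer homology in \cite{sutured}, and in \cite{decomp} he determined its behavior under the surface decompositions of Gabai \cite{Gabai}. Our aim is an elementary proof of that result. Its statement involves the following two notions from \cite{decomp}. The remaining terminology is reviewed in Sections \ref{sec:prelim} and \ref{sec:spinc}. A compact surface is called \emph{open} if none of its components is closed.

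\begin{defn} \label{defn:outer}
Let $S$ be a properly embedded oriented surface in a balanced sutured manifold $(M,\gamma),$ with positive unit normal field $\nu_S.$ A $\Spinc$ structure on $(M,\gamma)$ is \emph{outer} if some unit vector field representing it differs from $-\nu_S$ at every point of $S.$ The outer $\Spinc$ structures form a set $O_S.$
\end{defn}

\begin{defn} \label{defn:coherent}
An oriented simple closed curve $C$ in the interior of an open oriented surface $V$ is \emph{boundary-coherent} if it is non-zero in $H_1(V;\mathbb{Z})$ or is the oriented boundary of a compact subsurface of $V.$
\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{decomp}}] \label{thm:main}
Let $(M,\gamma) \rightsquigarrow^S (M',\gamma')$ be a decomposition of a balanced sutured manifold along an open surface $S.$ Assume that in each component $V$ of $R(\gamma)$ the circles of $S \cap V$ are boundary-coherent and are parallel as oriented curves. Then
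$$SFH(M',\gamma') \cong \bigoplus_{\s \in O_S} SFH(M,\gamma,\s).$$
Hence $SFH(M,\gamma)$ contains $SFH(M',\gamma')$ as a direct summand.
\end{thm}

Here is the idea. We choose a diagram $(\Sigma,\ba,\bb)$ for which $A = S \cap \Sigma$ is a union of arcs missing the $\beta$-curves. Each $\alpha$-curve that meets $A$ is cut by it into an arc in front of $S$ and an arc behind $S.$ The outer generators turn out to be those with no coordinate on a front arc. A domain $\D \ge 0$ connecting two of them therefore jumps by a constant amount across each front arc. By finger moves we put a region of multiplicity zero on either side of that arc, and this forces the jump to vanish. So $\D$ is constant along each arc of $A,$ and hence is zero there. All the relevant disks now lie in the symmetric product of $\Sigma \setminus A,$ a surface that is also part of a diagram of $(M',\gamma').$ This reduces the theorem to a situation like the one for product disks in \cite[Lemma 9.13]{sutured}.

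Several proofs of the formula are known. The one in \cite{decomp} extends the algorithm of Sarkar and Wang \cite{SW} to diagrams that carry a decomposing surface. Honda, Kazez, and Mati\'c \cite[Section 6]{HKM} avoid that algorithm for well-groomed surfaces by using diagrams built from contact structures and partial open books. Grigsby and Wehrli \cite[Theorem 4.5]{GW}, following a suggestion of Lipshitz, degenerate the holomorphic curves and obtain a version for multi-diagrams. Zarev \cite[Theorem 10.5]{Zarev} deduces the formula from the pairing theorem of bordered sutured Floer homology. These last two proofs are over $\mathbb{Z}_2.$ There is also a monopole analogue, due to Kronheimer and Mrowka \cite[Proposition 6.9]{KM}.

In our proof the work done by these tools is done by the two inequalities of Lemma \ref{lem:key}. From Floer theory we need only the construction of $SFH$ and its invariance. No result of \cite{decomp} is assumed.

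\section*{Acknowledgement}

The closest earlier work is Zarev's. Placing index one critical points on the surface, and cutting the diagram along arcs that meet only $\alpha$-curves, is the setting of \cite{Zarev}. The reduction to good surfaces in Lemma \ref{lem:good} is due to Juh\'asz \cite[Lemma 4.5]{decomp} and is reproved here for completeness. Lemma \ref{lem:degree}, Proposition \ref{prop:cut}, and Lemma \ref{lem:outer} are the counterparts of his Lemma 3.10, Proposition 5.2, and Lemma 5.4. Isotoping curves to restrict positive domains goes back to the admissibility arguments of Ozsv\'ath and Szab\'o \cite[Section 5]{OSz}. What we believe to be new is the use of such an isotopy to keep all disks between outer generators away from $A.$

\section{Preliminary definitions} \label{sec:prelim}

This section fixes conventions and lists what we use from \cite{sutured} and \cite{OSz}.

\begin{defn}
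A \emph{sutured manifold} $(M,\gamma),$ for us always without toral sutures, is a compact oriented 3-manifold whose boundary is divided as $R_+ \cup \gamma \cup R_-.$ Here $\gamma = s(\gamma) \times I$ is a union of annuli, each joining $R_-$ to $R_+.$ The positive part $R_+$ is oriented by the outward normal and the negative part $R_-$ by the inward normal. The cores $s(\gamma)$ of the annuli are oriented like $\partial R_\pm,$ and $R(\gamma) = R_+ \cup R_-.$ We call $(M,\gamma)$ \emph{balanced} if $\chi(R_+) = \chi(R_-)$ and none of $M,$ $R_+,$ $R_-$ has a closed component.
\end{defn}

\begin{defn}
A \emph{decomposing surface} is, up to isotopy in $(M,\gamma),$ a properly embedded oriented surface $S$ that meets $\gamma$ in vertical arcs and in horizontal circles oriented like $s(\gamma).$ The side of $S$ into which $\nu_S$ points is its \emph{front}, and the other side is its \emph{back}.

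Let $M'$ be $M$ cut open along $S.$ Its boundary contains a back copy $S_+$ and a front copy $S_-$ of $S.$ Adding $S_+$ to what remains of $R_+,$ and $S_-$ to what remains of $R_-,$ gives the positive and negative parts of a sutured manifold $(M',\gamma').$ We write $(M,\gamma) \rightsquigarrow^S (M',\gamma').$
\end{defn}

\begin{defn} \label{defn:diagram}
Attach one-handles $H_1,\dots,H_d$ to $R_- \times I$ along $R_- \times \{1\}.$ Call the result $U,$ its upper boundary $\Sigma,$ and the belt circles $\ba = \{\alpha_1,\dots,\alpha_d\}.$ Suppose that $M$ is obtained from $U$ by attaching two-handles along a set of curves $\bb$ in $\Sigma,$ with $\gamma = \partial R_- \times I.$ Then $\HH = (\Sigma,\ba,\bb)$ is a \emph{diagram} of $(M,\gamma).$ It is \emph{balanced} if $|\bb| = d$ and all components of $\Sigma \setminus \bigcup\ba$ and of $\Sigma \setminus \bigcup\bb$ meet $\partial\Sigma.$
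\end{defn}

By elementary Morse theory, a diagram exists whenever each component of $M$ meets both $R_+$ and $R_-,$ and it is balanced exactly when $(M,\gamma)$ is; see \cite[Propositions 2.13 and 2.9]{sutured}.

\begin{defn}
Let $\HH$ be balanced, with transverse curves. Its \emph{generators} are the intersection points of the tori $\T_\alpha = \prod \alpha_i$ and $\T_\beta = \prod \beta_i$ in $\Sym^d(\Sigma).$ The coordinate of a generator $\x$ on $\alpha_i$ is written $x_i.$ A \emph{region} is a component of the complement of all the curves. A \emph{domain} $\D$ is an integer combination of regions in which those meeting $\partial\Sigma$ have multiplicity zero. It \emph{connects} $\x$ to $\y$ if the part of $\partial\D$ on each $\alpha_i$ has boundary $y_i - x_i,$ and it is \emph{periodic} if $\partial\D$ is a combination of whole curves. The diagram is \emph{admissible} if the only periodic domain $\D \ge 0$ is zero.
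\end{defn}

Let $\HH$ be admissible and let $\mathfrak{j}$ be a complex structure on $\Sigma.$ A \emph{Whitney disk} from $\x$ to $\y$ is a map $u \colon [0,1] \times \mathbb{R} \to \Sym^d(\operatorname{Int}\Sigma)$ with one edge on each torus and with limits $\x$ and $\y.$ The multiplicity of its domain at a point $z$ off the curves is the intersection number of $u$ with $V_z = \{z\} \times \Sym^{d-1}(\Sigma).$ The complex $CF(\HH)$ is the free abelian group on the generators. Its differential counts the $J$-holomorphic Whitney disks of index one up to translation, and the domains of these disks are $\ge 0.$ Here $J = (J_s)_{s \in [0,1]}$ is a small perturbation of $\Sym^d(\mathfrak{j})$ that is \emph{regular}, meaning that the linearized operator of every holomorphic disk is onto.

We may take $J$ equal to $\Sym^d(\mathfrak{j})$ outside any given neighborhood $\mathcal{U}$ of the finite set $\T_\alpha \cap \T_\beta.$ Indeed, the transversality argument of \cite[Theorem 3.4]{OSz} only has to vary $J$ near the image of one point $(s,t)$ of each non-constant disk $u,$ at which $du \neq 0$ and $u(s,t) \neq u(s,t')$ for all $t' \neq t.$ Such points are dense in the strip \cite{FHS,Oh}, so some lie in the non-empty open set $u^{-1}(\mathcal{U}).$

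The signs come from a \emph{coherent system of orientations} \cite[Definition 3.11]{OSz}. This is an orientation of the determinant line over each homotopy class of Whitney disks, compatible with concatenation. As in \cite{decomp}, it is left out of the notation. In our proof the system for $(M,\gamma)$ is arbitrary, and it induces the one used for $(M',\gamma').$ The homology of $CF(\HH)$ is the invariant $SFH(M,\gamma).$

\section{$\Spinc$ structures and good surfaces} \label{sec:spinc}

We first express the condition of being outer as the vanishing of certain degrees. Then we use this to remove the components of $\partial S$ that do not cross the sutures.

\begin{note}
Round the corners of $M$ and fix a metric. Let $v_0$ be the unit vector field along $\partial M$ that is the outward normal on $R_+,$ is the inward normal on $R_-,$ and makes half a turn across $\gamma.$ It is tangent to $\partial M$ only on $s(\gamma),$ where it is the normal of $s(\gamma)$ pointing towards $R_+.$ We keep all surfaces perpendicular to $\partial M.$ Then the condition
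\begin{equation} \label{eqn:boundary}
v_0 \neq -\nu_S \quad \text{along } \partial S
\end{equation}
fails only where $\partial S$ is tangent to $s(\gamma)$ and $\nu_S$ points towards $R_-.$ In particular, decomposing surfaces satisfy it.
\end{note}

\begin{defn} \label{defn:spinc}
An element of $\Spinc(M,\gamma)$ is a unit vector field extending $v_0,$ taken up to homotopy rel $\partial M$ in the complement of finitely many interior balls.

Given a balanced diagram, let $\xi$ be a gradient-like field for its handle decomposition that extends $v_0.$ The trajectories through the coordinates of a generator $\x$ join the zeros of $\xi$ in pairs. Removing the zeros by changing $\xi$ in a small neighborhood of these trajectories gives $\s(\x) \in \Spinc(M,\gamma).$
\end{defn}

The generators with $\s(\x) = \s$ span a subcomplex of $CF(\HH),$ and its homology is $SFH(M,\gamma,\s);$ see \cite{sutured}.

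\begin{lem} \label{lem:degree}
Let $S$ be an open surface satisfying \eqref{eqn:boundary}, and let $v$ represent $\s.$ For a component $F$ of $S,$ let $o(\s,F)$ be the intersection number of the sections $v$ and $-\nu_S$ of the unit sphere bundle of $TM|F.$ Then $\s \in O_S$ if and only if $o(\s,F) = 0$ for every $F.$ Consequently, $O_S$ is unchanged by deformations of $S,$ $v_0,$ and the metric during which \eqref{eqn:boundary} holds.
\end{lem}

\begin{proof}
The number $o(\s,F)$ does not depend on $v,$ since the balls in Definition \ref{defn:spinc} can be moved off $S.$ It is constant during the stated deformations, and it vanishes if $\s \in O_S.$

As $F$ is open, $TM|F$ has an orthonormal frame ending with $\nu_S.$ In this frame $v|F$ is a map $(F,\partial F) \to (S^2, S^2 \setminus \{q\}),$ where $q = (0,0,-1),$ and its degree is $\pm o(\s,F).$ If the degree is zero then, by Hopf's theorem, $v|F$ is homotopic rel $\partial F$ to a map missing $q.$ If this holds for every $F,$ extend these homotopies to a homotopy of $v$ rel $\partial M.$ The resulting field shows that $\s \in O_S.$
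\end{proof}

\begin{defn}
Following \cite{decomp}, an open decomposing surface $S$ is \emph{good} if every component of $\partial S$ meets both $R_+$ and $R_-.$
\end{defn}

\begin{lem} \label{lem:good}
A surface $S$ as in Theorem \ref{thm:main} can be made good without changing $O_S$ or the diffeomorphism type of $(M',\gamma').$
\end{lem}

\begin{proof}
Call a circle $C$ of $S \cap R(\gamma)$ \emph{exposed} if an arc $\delta \subset \partial M,$ with interior disjoint from $\partial S \cup s(\gamma),$ runs from the right side of $C$ to $s(\gamma).$ Left and right refer to the orientation of $R(\gamma).$ So the right side is the back of $S$ if $C \subset R_+$ and the front if $C \subset R_-.$

Push a finger of an exposed circle along $\delta$ until it has just crossed $s(\gamma),$ extend this to an isotopy of $S,$ and shrink $\gamma$ so that we again have a decomposing surface. At the one moment of tangency $\nu_S$ points towards $R_+.$ Hence $O_S$ is unchanged, by Lemma \ref{lem:degree}.

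To compare the decomposed manifolds, keep $S$ fixed and drag the suture backwards along $\delta$ instead. Say $C \subset R_+,$ the other case being symmetric. A tongue of $R_-$ then reaches $C$ from the back and protrudes a little in front. Cutting along $S$ divides it into two disks. The back disk ends on $S_+,$ so it meets the old negative part of $\partial M'$ only in the arc at its base. The front disk meets that part only in an arc of $\partial S_-.$ Adding these disks changes the negative part by an isotopy, so $(M',\gamma')$ is unchanged.

It remains to see that this move gets rid of all the unwanted circles. If $m$ of them lie in one annulus of $\gamma,$ slide them into $R_+.$ This preserves \eqref{eqn:boundary}. It also preserves $(M',\gamma')$: both before and after, the circles cut a neighborhood of the annulus into $m+1$ annuli, each carrying one suture of $\gamma'.$ The circle nearest to $s(\gamma)$ is now exposed, and once it has been moved so is the next. We treat all such circles first.

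Now suppose that a component $V$ of $R(\gamma)$ still contains circles of $\partial S,$ but that none of them is exposed. They are among the original circles of $S \cap V.$ Let $Q$ be the closure of the union of those components of $V \setminus S$ that miss $\partial V.$ Then $Q$ borders on no arc of $S \cap V,$ and it contains the right side of every circle. Thus
$$\partial Q = -(C_1 + \dots + C_n)$$
for some of the circles $C_j,$ and $n \ge 1$ because $V$ is open. The $C_j$ are homologous and $H_1(V;\mathbb{Z})$ is torsion free, so they are null-homologous. Boundary-coherence gives subsurfaces $Q_j$ with $\partial Q_j = C_j.$ Then $Q + \sum Q_j$ is a non-zero 2-cycle in the open surface $V,$ which is impossible. So we can continue until no circle is left.
\end{proof}

\section{Building a balanced diagram around a decomposing surface} \label{sec:diagram}

From now on $S$ is good. Thus $A = S \cap R_+$ and $B = S \cap R_-$ are unions of arcs. On each one-handle we use coordinates
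$$H_i = \{\,(t_1,t_2,t_3) \colon |t_1| \le 1,\ t_2^2 + t_3^2 \le 1\,\},$$
so that $\alpha_i$ bounds the cocore $\{t_1 = 0\}.$

\begin{defn} \label{defn:vertical}
We say that $S$ is \emph{vertical} in a diagram $\HH$ if, for some $k \le d,$ it is the union of $B \times I \subset R_- \times I$ and the bands $\{t_3 = 0\} \subset H_i$ for $1 \le i \le k,$ and it misses all other one- and two-handles. We take $t_3 > 0$ to be the front.

In this case $S \cap \Sigma = A,$ and $A$ is disjoint from the $\beta$-curves. For $i \le k$ the surface $S$ meets the cocore of $H_i$ in a diameter $a_i.$ The two points of $\partial a_i = \alpha_i \cap A$ cut $\alpha_i$ into an open \emph{front arc} $\alpha_i^f$ and an open \emph{back arc} $\alpha_i^b;$ see Figure \ref{fig:1}. These arcs and the circles $\alpha_{k+1},\dots,\alpha_d$ are the \emph{strands} of $\HH.$ A generator is \emph{outer} if it has no coordinate on a front arc.
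\end{defn}

\begin{figure}[t]
\begin{tikzpicture}
\draw (0,0) circle (1.1);
\draw[very thick] (-1.1,0) -- (1.1,0);
\fill (-1.1,0) circle (2pt) node[left] {$A$};
\fill (1.1,0) circle (2pt) node[right] {$A$};
\draw[->] (0,0) -- (0,0.6) node[right] {$\nu_S$};
\node at (0,-0.3) {$a_i$};
\node at (0,1.45) {$\alpha_i^f$};
\node at (0,-1.45) {$\alpha_i^b$};
\begin{scope}[xshift=3.5cm]
\draw[thick,->] (0,0) -- (4.8,0) node[right] {$c$};
\draw (1.5,-1) -- (1.5,1) node[above] {$\beta$};
\draw (3.2,-1) -- (3.2,1) node[above] {$\beta$};
\node at (0.7,0.45) {$0$};
\node at (0.7,-0.45) {$-m$};
\node at (2.35,0.45) {$\cdots$};
\node at (2.35,-0.45) {$\cdots$};
\node at (4,0.45) {$m$};
\node at (4,-0.45) {$0$};
\end{scope}
\end{tikzpicture}
\caption{On the left, the cocore of $H_i$ for $i \le k.$ On the right, a domain with constant jump $m$ across a strand $c$ of a guarded diagram.} \label{fig:1}
\end{figure}

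\begin{prop} \label{prop:vertical}
Every good surface $S$ is vertical in some balanced diagram of $(M,\gamma).$
\end{prop}

\begin{proof}
View $S$ as a cobordism from $B$ to $A.$ Each of its components meets both ends, so it is built from a collar $B \times I$ by attaching bands only, say $k$ of them, followed by a collar $A \times I.$ Extend $B \times I$ to a collar $R_- \times I$ in $M,$ and thicken the bands to one-handles $H_1,\dots,H_k.$

The rest of $M$ is a cobordism from the upper boundary of this union to $R_+,$ and $S$ meets it in the rectangles $A \times I.$ Cutting along these gives a cobordism $W$ that is a product along its vertical boundary. Neither $W,$ nor its top, nor its bottom has a closed component. So each component of $W$ has some vertical boundary, and therefore meets both the top and the bottom. Hence $W$ can be built from one-handles followed by two-handles, all away from the vertical boundary.

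Reglue the rectangles and absorb the collars. The new handles miss $S.$ If a new one-handle has a foot on one of $H_1,\dots,H_k,$ slide the foot off in the $t_1$ direction, which keeps it away from $S.$ The resulting diagram is balanced because $(M,\gamma)$ is.
\end{proof}

Note that $S$ stays vertical if we stabilize away from $A,$ or isotope the $\beta$-curves in $\Sigma \setminus A.$

\begin{defn}
A balanced diagram in which $S$ is vertical is \emph{guarded} if each side of each strand borders, somewhere, on a region that meets $\partial\Sigma.$
\end{defn}

\begin{prop} \label{prop:guarded}
A balanced diagram in which $S$ is vertical can be made guarded by an isotopy of the $\beta$-curves in $\Sigma \setminus A.$
\end{prop}

\begin{proof}
Flattening each half of the tube $\Sigma \cap H_i$ onto the adjacent foot of $H_i$ identifies $\Sigma \setminus \bigcup\ba$ with $R_-$ minus $2d$ points, in such a way that $A$ corresponds to $B.$ Since $R_-$ is open and $B$ consists of arcs, every component of $R_- \setminus B$ meets $\partial R_-.$ Hence every component of $\Sigma \setminus (A \cup \bigcup\ba)$ meets $\partial\Sigma.$

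So for each side of each strand there is an arc $\delta \subset \Sigma \setminus A$ that starts on $\partial\Sigma,$ ends on the strand coming from that side, and otherwise misses the $\alpha$-curves. We can choose these arcs one at a time to be disjoint, because after cutting along one of them every component still meets $\partial\Sigma.$ Now push all the $\beta$-arcs that cross $\delta$ along $\delta$ and past its endpoint. Afterwards $\delta$ minus its endpoint lies in a single region. This region meets $\partial\Sigma$ and borders on the given side of the strand.
\end{proof}

The next lemma is the main step of the proof.

\begin{lem} \label{lem:key}
A guarded diagram is admissible. Moreover, every domain $\D \ge 0$ that connects two outer generators vanishes in a neighborhood of $A.$
\end{lem}

\begin{proof}
The \emph{jump} of a domain across an oriented strand $c$ is the multiplicity on the left minus the multiplicity on the right, that is, the local coefficient of $c$ in the boundary. Suppose that $\D \ge 0$ has constant jump $m$ along $c.$ Somewhere the multiplicity on the left is zero, so $m \le 0.$ Somewhere the multiplicity on the right is zero, so $m \ge 0.$ Thus $m = 0.$

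If $\D \ge 0$ is periodic, this applies to every strand. So $\D$ is constant on each component of $\Sigma \setminus \bigcup\bb.$ These components all meet $\partial\Sigma,$ hence $\D = 0.$

If $\D \ge 0$ connects $\x$ to $\y,$ its jump along $\alpha_i$ can change only at $x_i$ and $y_i.$ When $\x$ and $\y$ are outer, the jump is therefore constant on the closure of each front arc, and so it is zero there. Now walk along an arc of $A.$ We start on $\partial\Sigma,$ with multiplicity zero. We cross no $\beta$-curve, and we cross $\alpha$-curves only at endpoints of front arcs. So the multiplicity stays zero.
\end{proof}

\section{Cutting the diagram along the surface}

Fix a guarded diagram $\HH = (\Sigma,\ba,\bb).$ In this section we obtain from it a diagram of $(M',\gamma')$ and identify the generators of the new diagram.

\begin{defn} \label{defn:cut}
Cut $\Sigma$ open along $A,$ and glue a copy of $S$ along $A \subset \partial S$ to the back copy of $A.$ Call the resulting surface $\Sigma'.$ Let $\alpha_i' = \alpha_i^b \cup a_i$ for $i \le k$ and $\alpha_i' = \alpha_i$ for $i > k,$ and set $\HH' = (\Sigma',\ba',\bb).$

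Put $Z = A \cup \partial\Sigma$ and $Z' = S \cup \partial\Sigma'.$ The two Heegaard surfaces share the open subset
$$\Omega = \Sigma \setminus Z = \Sigma' \setminus Z'.$$
On $\Omega$ the two diagrams agree, except that the front arcs have been erased in $\HH'.$ In particular, the generators of $\HH'$ are exactly the outer generators of $\HH.$
\end{defn}

\begin{prop} \label{prop:cut}
The triple $\HH'$ is an admissible balanced diagram of $(M',\gamma'),$ and all of its domains vanish near $Z'.$
\end{prop}

\begin{proof}
Regard the manifold $U$ of Definition \ref{defn:diagram} as a sutured manifold with positive part $\Sigma,$ and decompose it along $S \subset U.$ The result $U'$ has positive part $\Sigma',$ and attaching the two-handles along $\bb$ turns $U'$ into $(M',\gamma').$

Each $\alpha_i'$ bounds a disk in $U',$ namely the back half of the cocore of $H_i$ if $i \le k,$ and the whole cocore if $i > k.$ We have to show that compressing $U'$ along these disks gives a product sutured manifold. For $i \le k$ the front half of the cocore is a product disk: its boundary consists of the arc $\alpha_i^f$ in the positive part and the arc $a_i \subset S_-$ in the negative part. Cut along these product disks as well. Since cutting along all the cocores turns the pair $(U,S)$ into $(R_- \times I, B \times I),$ what we get is $R_- \times I$ decomposed along $B \times I,$ and this is a product. Regluing a product disk just adds a band to the base of a product. So $\HH'$ is a diagram of $(M',\gamma').$

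All components of $R_+ \setminus A,$ of $R_- \setminus B,$ and of $S$ reach $\gamma,$ so $R(\gamma')$ has no closed component. As $|\ba'| = |\bb|,$ the diagram $\HH'$ is balanced.

The only curves of $\HH'$ that meet $S \subset \Sigma'$ do so in the arcs $a_i,$ which are the cocores of the bands of $S.$ Each component of $S \setminus \bigcup a_i$ contains an arc of $B \subset \partial\Sigma'.$ Hence every domain of $\HH'$ vanishes near $Z'.$ A periodic domain of $\HH'$ is thus supported in $\Omega,$ where it is also a periodic domain of $\HH.$ So $\HH'$ is admissible by Lemma \ref{lem:key}.
\end{proof}

\begin{lem} \label{lem:outer}
A generator $\x$ of $\HH$ is outer if and only if $\s(\x) \in O_S.$
\end{lem}

\begin{proof}
Since $S$ is vertical, we can choose the gradient-like field $\xi$ to be tangent to $S$ and equal to $(-t_1,t_2,t_3)$ on each $H_i.$ Take the metric to be Euclidean near the center $p_i$ of $H_i.$ The closure of the trajectory through $x_i$ misses $S$ if $i > k.$ If $i \le k$ it meets $S$ only at $p_i,$ which it leaves along a radius of the cocore.

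For $i \le k$ let $\epsilon_i = 1$ if $x_i \in \alpha_i^b$ and $\epsilon_i = -1$ if $x_i \in \alpha_i^f.$ Push $S$ off the trajectories by replacing it near each $p_i$ with the graph
$$t_3 = \epsilon_i \, \eta \, \rho(t_1,t_2).$$
Here $\rho \ge 0$ is a bump function equal to $1$ near the origin, and $\eta > 0$ is small. This does not change $O_S,$ and $\s(\x)$ now has a representative $v$ that equals $\xi/|\xi|$ along $S.$

Away from the graphs $v$ is tangent to $S.$ At a point of a graph where $v$ is normal to $S$ we have $|(t_1,t_2)| = \eta^2 \rho \, |\nabla\rho|.$ For small $\eta$ this happens only over the origin, and there $v = \epsilon_i \nu_S.$ So $v = -\nu_S$ at exactly one point for each coordinate of $\x$ on a front arc. At each such point the projection of $\xi$ to $TS$ is the non-degenerate saddle $(-t_1,t_2).$ Hence these points are transverse intersections, and they all have the same sign. The numbers $o(\s(\x),F)$ therefore vanish for all $F$ exactly when $\x$ is outer, and Lemma \ref{lem:degree} applies.
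\end{proof}

\section{Holomorphic disks in guarded diagrams}

We now compare the differentials of $\HH$ and $\HH',$ and then deduce Theorem \ref{thm:main}.

Choose a complex structure $\mathfrak{j}$ on $\Sigma,$ and extend it from the cut-open surface to a complex structure $\mathfrak{j}'$ on $\Sigma'.$ Since $A$ misses the $\beta$-curves, $\T_\alpha \cap \T_\beta$ has a small neighborhood $\mathcal{U}$ with compact closure in $\Sym^d(\Omega).$ Let $J$ be a regular perturbation of $\Sym^d(\mathfrak{j})$ supported in $\mathcal{U},$ as in Section \ref{sec:prelim}. The same perturbation of $\Sym^d(\mathfrak{j}')$ gives a path $J'$ on $\Sym^d(\Sigma')$ that agrees with $J$ on $\Sym^d(\Omega).$ Finally, let
$$T = \alpha_1^b \times \dots \times \alpha_k^b \times \alpha_{k+1} \times \dots \times \alpha_d.$$
This is the intersection of $\T_{\alpha'}$ with $\Sym^d(\Omega).$ It is also one component of $\T_\alpha \cap \Sym^d(\Omega),$ and it contains all the outer generators.

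\begin{prop} \label{prop:disks}
Let $\x$ and $\y$ be outer generators. For both $(\HH,J)$ and $(\HH',J'),$ the holomorphic disks from $\x$ to $\y$ are exactly the $J$-holomorphic disks from $\x$ to $\y$ in $\Sym^d(\Omega)$ with edges on $T$ and $\T_\beta.$ In particular, $J'$ is regular, and each disk has the same index in the two diagrams.
\end{prop}

\begin{proof}
Let $u$ be a holomorphic disk from $\x$ to $\y$ for $\HH.$ By Lemma \ref{lem:key} its domain vanishes on an open neighborhood $N$ of $Z.$ Shrink $N$ so that the open set $\mathcal{N} = \bigcup_{z \in N} V_z$ misses $\mathcal{U}.$ Then $J = \Sym^d(\mathfrak{j})$ on $\mathcal{N}.$

Suppose that $u$ meets $\mathcal{N}.$ As $\mathcal{N}$ is open, some interior point of the strip maps into a complex hypersurface $V_z$ with $z \in N.$ The disk is not contained in $V_z,$ because its ends lie in $\mathcal{U}.$ So this intersection is isolated and positive, and it persists when we move $z$ slightly to a point of $N$ off the curves. All other intersections with $V_z$ are positive too. The domain of $u$ then has positive multiplicity at $z,$ a contradiction.

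Hence $u$ lies in $\Sym^d(\Omega).$ Its $\alpha$-edge is connected and tends to $\x,$ so it lies on $T.$ The same argument applies to $\HH',$ with Proposition \ref{prop:cut} in place of Lemma \ref{lem:key}. Conversely, a holomorphic disk in $\Sym^d(\Omega)$ with edges on $T$ and $\T_\beta$ is a holomorphic disk for both diagrams, with the same linearized operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:good} we may assume that $S$ is good. Proposition \ref{prop:vertical} gives a balanced diagram in which $S$ is vertical. Stabilize it until each component of $\Sigma \setminus A$ contains at least three $\beta$-curves; this is needed only for the signs. Then apply Proposition \ref{prop:guarded} to get a guarded diagram $\HH.$

By Lemma \ref{lem:key} and Proposition \ref{prop:cut}, $\HH$ and $\HH'$ are admissible diagrams of $(M,\gamma)$ and $(M',\gamma').$ By Lemma \ref{lem:outer}, the generators of $\HH'$ are the generators $\x$ of $\HH$ with $\s(\x) \in O_S.$ By Proposition \ref{prop:disks}, the two differentials count the same disks between them. This proves the theorem over $\mathbb{Z}_2.$

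It remains to match the signs. A coherent system of orientations for $\HH$ pulls back to the homotopy classes of Whitney disks in $(\Sym^d(\Omega); T, \T_\beta).$ We claim that inclusion identifies these classes with those of $(\Sym^d(\Sigma'); \T_{\alpha'}, \T_\beta).$ If a surface $F$ is homotopy equivalent to a wedge of $r$ circles, then $\Sym^n(F)$ is homotopy equivalent to the $n$-skeleton of the torus $(S^1)^r$ with its product cell structure \cite{Ong}. So for $n \ge 3$ it has $\pi_1 = H_1(F)$ and $\pi_2 = 0.$ In each of our two symmetric products, the component containing $\T_\beta$ is a product of such spaces. In either one, a homotopy class of Whitney disks is therefore the same as a pair of homotopy classes of edge paths whose difference is null-homologous in the surface. Such a pair amounts to a domain of $\HH'$ connecting the two generators, which in the case of $\Sym^d(\Omega)$ must be supported in $\Omega.$ By Proposition \ref{prop:cut} every domain of $\HH'$ is supported there, and the claim follows.

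The identification respects determinant lines and concatenation. It thus gives a coherent system for $\HH'$ in which each disk of Proposition \ref{prop:disks} has the same sign as it has for $\HH.$ Hence $CF(\HH')$ is equal, as a complex over $\mathbb{Z},$ to the summand of $CF(\HH)$ spanned by the generators with $\s(\x) \in O_S.$ Taking homology proves the theorem.
\end{proof}

\end{document}
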